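# The number of missing links needed for a non-zero stable fixed point in the homogeneous Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract**

Taylor proved that the homogeneous Kuramoto model has no non-zero stable fixed point if every node is linked to at least $0.9395$ of the others, and the best constant in this theorem has recently been found. We extend the theorem to dense networks of arbitrary minimum degree. Let $m(n,k)$ be the least number of missing links in an $n$-node network that has a non-zero stable fixed point and in which every node has at least $k-1$ neighbours. We prove that
$$m(n,k)=k(n-k)-\lfloor k^2/5\rfloor\qquad\text{for } n\ge Ck^3,$$
where $C$ is an absolute constant. We also determine $m(n,k)$ to within $o(k^2)$ whenever $k/n\to0$. The coefficient $1/5$ changes to $2/9$ when $k$ is much larger than $\sqrt n$. For all $n$ and $k$ we show that $m(n,k)\ge\min(kn/2,\,n^2/8)$, which contains Taylor's theorem. The proofs do not use a computer.

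## 1 Introduction

Taylor (2012) showed that identical Kuramoto oscillators have no non-zero stable fixed point when each of the $n$ nodes has at least $\mu(n-1)$ neighbours, with $\mu=0.9395$. The constant was lowered to $0.7929$ by Ling, Xu and Bandeira (2019), to $0.7889$ by Lu and Steinerberger (2020), and to $3/4$ by Kassabov, Strogatz and Townsend (2021). The last value is the limit for Taylor's linear notion of stability.

For local minima of the energy, Lepsveridze and Zhang (2026) went below $3/4$. The exact threshold $0.6929077\ldots$ was then established with computer assistance by O'Keeffe (2026b) and Huang (2026), matching a construction of O'Keeffe (2026a).

The constant therefore cannot be improved. However, these theorems say nothing about a network with even one node of low degree, however dense the rest may be. The spectral criteria of Rakoto Endor and Waldspurger (2024) and McRae (2025) need good expansion, which such a network may lack. We ask instead, for each minimum degree, how many links force synchronization. Erdős (1962) answered the corresponding question for Hamiltonian cycles. Our results neither imply nor follow from the theorem of O'Keeffe and Huang.

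*1.1 The model*

After passing to a rotating frame and rescaling time, the homogeneous model is
$$\dot\theta_i=\sum_{j=1}^nA_{ij}\sin(\theta_j-\theta_i),\qquad i=1,\dots,n,\tag{1.1}$$
where $A$ is a symmetric matrix of zeros and ones. We set $A_{ii}=1$, which does not affect (1.1). Thus the *degree* $d_i=\sum_jA_{ij}$ counts the node itself. We write $N_{ij}=1-A_{ij}$, so that $m=\frac12\sum_{i,j}N_{ij}$ is the number of missing links.

*1.2 Fixed points and missing links*

Put $\Delta_{ij}=\theta_i-\theta_j$. A fixed point is *non-zero* if its phases are not all equal. As in Taylor (2012), it is *stable* if the Jacobian is negative semi-definite, that is,
$$\sum_{\text{links }ij}\cos\Delta_{ij}\,(f_i-f_j)^2\ge0\qquad\text{for all } f\in\mathbb R^n.\tag{1.2}$$
It is *strictly stable* if equality holds only for constant $f$. Every local minimum of the energy is stable, and every strictly stable fixed point is a local minimum.

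Let $m(n,k)$ be the least value of $m$ among $n$-node networks that have all degrees at least $k$ and a non-zero stable fixed point. It is infinite if there is no such network. Define
$$F(n,k)=\max_{a=0,1,2,\dots}\Big\{2ak-5a^2+n\Big\lfloor\frac{a^2}{2n}\Big\rfloor\Big\}.\tag{1.3}$$
Then $F=\lfloor k^2/5\rfloor$ if $k^2\le10n$, and $F=(2/9+o(1))k^2$ if $k^2/n\to\infty$. Our main result, Theorem 4.3, is that
$$m(n,k)=k(n-k)-F(n,k)+o(k^2)\qquad\text{as }k/n\to0,$$
with no error term when $n\ge Ck^3$.

*1.3 Dense networks with multiple stable fixed points*

Two disjoint cliques show that $m(n,k)\le k(n-k)$ for $k\le n/2$. A connected network can miss fewer links than this. Join one large clique and three small ones in a ring, at phases close to $0,\pi/2,\pi,3\pi/2$. The small cliques pull their neighbours in the large clique slightly away from $0$, and this can make every link span an acute angle.

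The smallest instance is a clique glued to a five-cycle along a link, which appears in Harrington, Schenck and Stillman (2023). We shall see that these rings are extremal for $n\ge Ck^3$.

*1.4 Roadmap*

Section 2 gives necessary conditions for stability. Section 3 studies their limiting form when almost all nodes share one phase. In Section 4 we prove a bound valid for all $n$ and $k$, then the sharp lower bounds, and then construct the matching networks. Section 5 states what remains open.

## 2 Stability

For an angle $\theta$ write
$$c=\cos\theta,\qquad s=\sin\theta,\qquad z=(c,s),\qquad y=z-(1,0),$$
so that $|y|^2=2(1-c)$. A prime refers to a second angle $\theta'$, and a subscript $i$ refers to $\theta_i$. A *linear function* is a function $g=u\cdot z$ with $|u|=1$. Given $g$, put
$$\lambda=g^2(1-c),\qquad q=g^2-gg'+g'^2\in[0,3].$$
We write $x_+=\max(x,0)$ and $x_-=\max(-x,0)$.

**Lemma 2.1** At a stable fixed point the numbers $R_i=\sum_jA_{ij}\cos\Delta_{ij}$ are positive. For every $f\in\mathbb R^n$, node set $S$ and linear function $g$,
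$$\sum_jA_{ij}z_j=R_iz_i,\qquad \sum_jA_{ij}\,y_i\cdot y_j=(R_i+d_i)(1-c_i),\tag{2.1}$$
$$\sum_{i,j}A_{ij}\cos\Delta_{ij}\,f_if_j\le\sum_iR_if_i^2,\tag{2.2}$$
$$\sum_{i\in S,\,j\notin S}A_{ij}\cos\Delta_{ij}\ge0,\tag{2.3}$$
$$\sum_{i,j}A_{ij}(1-\cos\Delta_{ij})(g_i+g_j)=0,\qquad\sum_{i,j}A_{ij}(1-\cos\Delta_{ij})g_ig_j\ge0,\tag{2.4}$$
$$2\sum_id_i\lambda_i\le\sum_{i,j}A_{ij}(y_i\cdot y_j)\,q_{ij}.\tag{2.5}$$

*Remark.* Inequality (2.3) is Taylor's cut condition. Linear test functions were used by Ling, Xu and Bandeira (2019), and the inequality in (2.4) also appears in Huang (2026). Inequality (2.5) combines degree, torque and stability in one sum over links, as do the certificates of O'Keeffe (2026b) and Huang (2026). Its summand vanishes when either phase is $0$, which makes it suitable here.

**Proof.** The first identity in (2.1) is the fixed point equation. The second follows from it because $y\cdot z=1-c=-y\cdot(1,0)$. Expanding (1.2) gives (2.2). Indicator functions give $R_i\ge1$ and (2.3).

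By (2.1), $\sum_jA_{ij}g_j=R_ig_i$. Hence $\sum d_ig_i=\sum R_ig_i$ and $\sum A_{ij}g_ig_j=\sum R_ig_i^2$. Together with (2.2) these give (2.4). Since $y_i\cdot y_j=1+\cos\Delta_{ij}-c_i-c_j$, the same facts give
$$\sum_{i,j}A_{ij}(y_i\cdot y_j)g_ig_j\le2\sum_iR_i\lambda_i .$$
By (2.1), $\sum A_{ij}(y_i\cdot y_j)(g_i^2+g_j^2)=2\sum(R_i+d_i)\lambda_i$. Subtracting proves (2.5). □

Call a fixed point *spread* if its phases do not lie in any open half circle. The next lemma is standard.

**Lemma 2.2** A network with a non-zero stable fixed point has a spread stable fixed point.

**Proof.** If the network is disconnected, put one component at phase $\pi$ and the others at $0$. Suppose it is connected and the phases of a fixed point lie in an open half circle. The fixed point equation at a node of largest phase forces all its neighbours to have that phase. So all phases agree. □

## 3 Limiting systems

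When few links are missing, almost all phases will be close to $0$. The remaining phases will be described by a probability measure $\nu$ on the circle. All integrals in this section are with respect to $\nu$. Put
$$Z=\int z,\qquad \sigma=\max\Big(\int s_+,\int s_-\Big),\qquad T=(y\cdot y')_- .$$
Expanding $q$ and using $\int y=Z-(1,0)$ gives, for every linear $g$,
$$\iint(y\cdot y')_+q-2\int\lambda=2\int g^2\,Z\cdot y-\Big|\int gy\Big|^2+\iint Tq.\tag{3.1}$$

The function $T$ vanishes unless the two angles are $x$ and $-x'$ with $x,x'>0$ and $x+x'<\pi$. In that case, with $\xi=\tan\frac x2\tan\frac{x'}2$,
$$T=4\sin\tfrac x2\sin\tfrac{x'}2\cos\tfrac{x+x'}2=(1+c)(1+c')\,\xi(1-\xi)\le\tfrac14(1+c)(1+c').\tag{3.2}$$

The first lemma takes $g$ in the direction that bisects $Z$ and $(-1,0)$.

**Lemma 3.1** Suppose $Z=r(-\cos2\gamma,\sin2\gamma)$ with $r>0$ and $|\gamma|\le\arcsin\frac59$. Let $g=-\cos(\theta+\gamma)$ and $p=1+\cos(\theta+2\gamma)$. Then
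$$\iint(y\cdot y')_+q\le2\int\lambda-2\Big(r-\frac{0.42\,\sigma}{\cos\gamma}\Big)\int g^2p .$$

**Proof.** Let $u=(-\cos\gamma,\sin\gamma)$ and $y^*=z-Z/r$. Then
$$g=u\cdot z,\qquad y=y^*+2u\cos\gamma,\qquad\int g=r\cos\gamma,\qquad Z\cdot y=2r\cos^2\gamma-rp.$$
These give $|\int gy|^2=|\int gy^*|^2+4r\cos^2\gamma\int g^2$, and so
$$2\int g^2\,Z\cdot y-\Big|\int gy\Big|^2=-2r\int g^2p-\Big|\int gy^*\Big|^2 .$$
By (3.1) it now suffices to prove, for $\theta=x$ and $\theta'=-x'$ as in (3.2), that
$$Tq\cos\gamma\le0.42\,\big(g'^2p'\sin x+g^2p\sin x'\big).\tag{3.3}$$

This statement is unchanged if we exchange $x$ with $x'$ and $\gamma$ with $-\gamma$, which exchanges $g$ with $g'$. We may therefore assume that either $g'\le g<0$ or $g\ge0$. In both cases $x'<\pi/2+\gamma$.

The function $\phi(t)=\sin\frac t2\big/\cos(\frac t2-\gamma)$ increases from $0$ to $1$ on $[0,\pi/2+\gamma]$. It satisfies
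$$\frac1{\phi}=\cos\gamma\cot\tfrac t2+\sin\gamma,\qquad\cos(t-\gamma)=\cos\gamma\,\frac{1-\phi^2}{1-2\phi\sin\gamma+\phi^2}.\tag{3.4}$$
Put $a=\phi(x')$ and $b=\phi(\pi-x)$. Since $p'=2\cos^2(\frac{x'}2-\gamma)$, equations (3.2) and (3.4) give $T\cos\gamma=a(1-a/b)\,p'\sin x$. So (3.3) will follow from
$$a(1-a/b)\,q\le0.42\,g'^2.\tag{3.5}$$
We use repeatedly that $t(1-t^2)\le0.385$ on $[0,1]$.

*Case 1: $g'\le g<0$.* Here $q\le g'^2$ and $|x+\gamma|\ge|x'-\gamma|$. We cannot have $x+\gamma<0$, since then $|x+\gamma|<|\gamma|<x'-\gamma$. Thus $x\ge x'-2\gamma$, and
$$1/b\ge\cos\gamma\tan(\tfrac{x'}2-\gamma)+\sin\gamma=a.$$
Hence $a(1-a/b)\le a(1-a^2)\le0.385$.

*Case 2: $g\ge0$.* Here $0<a<b\le1$. By (3.4), $q=g'^2(1+\omega+\omega^2)$, where
$$\omega=\frac{1-b^2}{1-a^2}\cdot\frac{1-2\mu a+a^2}{1-2\mu b+b^2},\qquad\mu=\sin\gamma .$$
Since $a+1/a>b+1/b$, the ratio $\omega$ increases with $\mu$. So it suffices to bound $J=a(1-a/b)(1+\omega+\omega^2)$ when $\mu=5/9$.

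Suppose $a\le5/9$. Then $1-2\mu a+a^2\le1-a^2$ and $1-2\mu b+b^2\ge1-\mu^2$. Thus $\omega\le\kappa(1-b^2)$ with $\kappa=81/56$. As $a(1-a/b)\le b/4$,
$$4J\le\kappa b(1-b^2)+\big[b+\kappa^2b(1-b^2)^2\big]\le0.557+1.115<1.68 .$$
To bound the bracket we used that it equals $1$ at $b=1$. Its only interior maximum is at the smaller root $b^2=0.346\ldots$ of $5b^4-6b^2+1+\kappa^{-2}$, where it equals $1.1145\ldots$.

Suppose $a\ge5/9$. Then $\omega\le\omega_0=(1-b^2)/(1-a^2)\le1$. If $b\le0.74$, then
$$J\le3\cdot\tfrac59\Big(1-\frac{5/9}{0.74}\Big)<0.416.$$
If $b\ge0.74$, then $b-a=(1-\omega_0)(1-a^2)/(a+b)$ gives
$$J\le\frac{a(1-a^2)(1-\omega_0^3)}{b(a+b)}\le\frac{0.385}{0.74\times1.29}<0.41 .$$
This proves (3.5). □

The next lemma classifies the possible limits.

**Lemma 3.2** Suppose that the probability measure $\nu$ satisfies

(a) $\int(1-c-\tau s)_+\ge1$ for every real $\tau$, and

(b) $\iint(y\cdot y')_+q\ge2\int\lambda$ for every linear $g$.

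Then, after a reflection if necessary, $Z=r(-\cos2\gamma,\sin2\gamma)$ with $0\le\gamma<\arcsin\frac59$ and $0.42\,\sigma<r\cos\gamma$. Moreover $\nu$ has mass $r$ at $\pi-2\gamma$, and mass $(1-r)/2$ at each of $\pi/2-\gamma$ and $3\pi/2-\gamma$.

**Proof.** Write $Z=(-\zeta,\eta)$ and $r=|Z|$. We may assume $\eta\ge0$, and (a) with $\tau=0$ gives $\zeta\ge0$. Let $I_+$ and $I_-$ be the integrals of $1+c$ over the open upper and lower half circles. Then $I_++I_-\le1-\zeta$.

Put $v=\int s^2$, $X=\int cs$ and $D=v-(1+\zeta)/2$. Then $\int cy=(1-v+\zeta,X)$ and $\int sy=(X-\eta,v)$, so
$$\Big|\int cy\Big|^2+\Big|\int sy\Big|^2\ge\tfrac12(1+\zeta)^2+2D^2+\tfrac12\eta^2 .$$
Add (3.1) for $g=c$ and $g=s$. The two functions $q$ have sum at most $3$, and $\iint T\le I_+I_-/2$ by (3.2). Since $\int Z\cdot y=r^2+\zeta$, condition (b) yields
$$\tfrac32(r^2+I_+I_-)+\zeta\ge\tfrac12+2D^2.\tag{3.6}$$

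We first bound $\gamma$. For $\tau>0$, the function $(1-c-\tau s)_-$ is supported on the open upper half circle and is at most $\tau^2(1+c)/4$. So (a) gives $\tau\eta\le\zeta+\tau^2I_+/4$ for all $\tau>0$, whence $\eta^2\le\zeta I_+$. The left side of (3.6) is therefore at most
$$\tfrac32\big(\zeta^2+I_+(1-I_+)\big)+\zeta.$$
This rules out $\zeta=0$. It also rules out $\eta>2.4\,\zeta$, since then $\zeta<0.174\,I_+$ and the expression is at most $1.674\,I_+-1.454\,I_+^2<\frac12$. Hence $w=\cos2\gamma=\zeta/r\ge5/13$, and $\sin^2\gamma\le4/13<(5/9)^2$.

Next we bound $\sigma$. Substituting $I_+I_-\le(1-\zeta)^2/4$ and $\zeta/4\le\frac98\zeta^2+\frac1{72}$ in (3.6) gives
$$\tfrac19+2D^2\le\tfrac32(r^2+\zeta^2).$$
By this and the Cauchy–Schwarz inequality,
$$2\sigma\le\eta+\sqrt v\le\eta+\tfrac25+\tfrac58v=\eta+\tfrac5{16}\zeta+\tfrac{57}{80}+\tfrac58D\le\eta+\tfrac5{16}\zeta+2.674\sqrt{r^2+\zeta^2}.$$
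Since $\eta/r=\sqrt{1-w^2}\le\frac54-\frac34w$, we obtain
$$\frac{2\sigma}r\le\tfrac54-\tfrac7{16}w+2.674\sqrt{1+w^2}\le4.75\sqrt{\frac{1+w}2}=4.75\cos\gamma .$$
The second inequality compares a convex function with a concave one. It need only be checked at $w=5/13$, where $3.947<3.952$, and at $w=1$, where $4.595<4.75$. Thus $0.42\,\sigma\le0.9975\,r\cos\gamma$.

Lemma 3.1 and (b) now give $\int g^2p=0$, so $\nu$ is supported on the three stated points. Two of them are antipodal and $Z$ points towards the third. Hence the antipodal masses are equal and the third mass is $r$. □

## 4 Stability results

*4.1 Networks of every size*

Let $\rho=|\frac1n\sum z_i|$ be the order parameter, and let $\varepsilon=2m/n^2$. In this subsection we rotate the phases so that $\frac1n\sum z_i=(\rho,0)$. The symbol $\mathbb E$ denotes the average over nodes, or over ordered pairs of nodes, and $v=\mathbb Es^2$.

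**Theorem 4.1** If $m<n^2/8$, then every stable fixed point has $\rho>1/\sqrt2$ and
$$2\varepsilon\ge1-\rho^2+v\,(v+2\sqrt2\rho-2).\tag{4.1}$$
In particular $\rho^2\ge1-4m/n^2$.

Two disjoint cliques at opposite phases give equality in the last bound.

**Proof.** Put $\Delta=\theta-\theta'$ and
$$L_1=\tfrac12(1-\cos\Delta)\big[\sqrt2(c+c')-cc'\big],\qquad L_2=\tfrac12(1-\cos\Delta)\big[2\rho(c+c')-cc'-ss'\big].$$
By (2.4), $\mathbb E[AL_\ell]\le0$ for $\ell=1,2$. Hence $\mathbb EL_\ell\le\mathbb E[NL_\ell]\le\varepsilon\max L_\ell$.

Let $a=\cos\frac{\theta-\theta'}2$ and $b=\cos\frac{\theta+\theta'}2$. Then $c+c'=2ab$ and $cc'=a^2+b^2-1$, so
$$L_1=(1-a^2)(1-a^2-b^2+2\sqrt2ab)\le(1-a^2)(1+a^2)\le1,$$
$$L_2=(1-a^2)(1-2a^2+4\rho ab)\le(1-a^2)(1+a^2+\tfrac43\rho^2)\le1+\tfrac43\rho^2 .$$
Direct expansion, dropping the terms $(\mathbb Ecs)^2$, gives
$$2\mathbb EL_1\ge(1-v)^2-\rho^2+2\sqrt2\rho v,$$
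$$2\mathbb EL_2\ge(1-v)^2+v^2-\rho^2+4\rho^2v\ge\tfrac12+\rho^2-2\rho^4 .$$

The estimates for $L_1$ prove (4.1). If $\rho^2\le\frac16$, those for $L_2$ give $\varepsilon\ge\frac14$. If $\frac16\le\rho^2\le\frac12$, minimizing (4.1) over $v$ gives $2\varepsilon\ge2\sqrt2\rho-3\rho^2\ge\frac12$. Both contradict $m<n^2/8$. □

**Theorem 4.2** Consider an $n$-node network with all degrees at least $k$. If $m<n^2/8$ and $m\le kn/2$, then it has no non-zero stable fixed point.

Both hypotheses hold when $k>3n/4$. So this contains the theorems of Taylor (2012) and of Kassabov, Strogatz and Townsend (2021).

**Proof.** Otherwise take a spread stable fixed point. Put $t=1-\rho>0$, $\zeta=t-k/n$ and $w=c_-$. At a node with $c_i\le0$, equation (2.1) gives
$$R_iw_i+\sum_jN_{ij}(1-c_j)=nt-d_i\le n\zeta .$$
Such a node exists, so $\zeta\ge0$.

Apply (2.2) with $f=wg$, where $g=u\cdot z$ is linear. Since $|g_ig_j|\le(g_i^2+g_j^2)/2$ and $w_j\le1-c_j$,
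$$\Big|\sum_iw_ig_iz_i\Big|^2\le\sum_iw_ig_i^2\Big(R_iw_i+\sum_jN_{ij}w_j\Big)\le n\zeta\sum_iw_ig_i^2 .$$
Thus the matrix $K=\mathbb E[wzz^T]$ satisfies $|Ku|^2\le\zeta\,u\cdot Ku$ for all $u$, and its eigenvalues lie in $[0,\zeta]$. Its trace and first entry give $\mathbb Ew\le2\zeta$ and $\mathbb Ew^3\le\zeta$. Hence $\mathbb Ew^2\le\sqrt2\,\zeta$, and
$$t-v=\mathbb E(c^2-c)\le\mathbb E(w+w^2)\le(2+\sqrt2)\zeta .$$

On the other hand $\zeta\le t-\varepsilon$, so (4.1) gives
$$2\zeta\le t^2-v^2-(2\sqrt2\rho-2)v.$$
As $\rho>1/\sqrt2$, this forces $v<t$, and therefore $\zeta>0$. Finally $t<1-1/\sqrt2=1/(2+\sqrt2)$, so $2\zeta\le2t(t-v)<2\zeta$. This is a contradiction. □

*4.2 The sharp bound*

**Theorem 4.3**

(i) There is an absolute constant $C$ such that, for all $k\ge1$ and $n\ge Ck^3$,
$$m(n,k)=k(n-k)-\lfloor k^2/5\rfloor .$$

(ii) With $F$ as in (1.3), as $k/n\to0$,
$$m(n,k)=k(n-k)-F(n,k)+o(k^2).$$

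**Proof.** The upper bounds are proved in Section 4.3. For the lower bounds, take any sequence of networks with $k/n\to0$, all degrees at least $k$, $m\le k(n-k)$, and a spread stable fixed point. It suffices to prove the lower bound of (ii) along a subsequence, and that of (i) along a subsequence when $k^3/n\to0$. We pass to subsequences freely. We write $e(S,S')$ for the number of links between $S$ and $S'$.

*Step 1: separating the outlying nodes.* By Theorem 4.1, $\rho\to1$. In the frame of Section 4.1,
$$(n\rho,0)-R_iz_i=\sum_jN_{ij}z_j.$$
The distance from $(n\rho,0)$ to the ray through $z_i$ is at least $n\rho|y_i|/2$. So $n\rho|y_i|\le2(n-d_i)$. Summing over $i$, and then using the second identity in (2.1), gives
$$\sum_i|y_i|=O(k),\qquad d_i|y_i|\le2\sum_j|y_j|=O(k).\tag{4.2}$$

Let $\beta=(k/n)^{3/4}$. Let $Q$ be the set of nodes with $|y_i|>\beta$, and let $P$ be its complement. By (4.2), both $|Q|$ and the degrees of nodes in $Q$ are $O(k/\beta)=o(n)$. Hence $m\ge(1-o(1))n|Q|$, and $|Q|\le(1+o(1))k$.

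Keeping $P$ and $Q$ fixed, rotate the phases by $O(k/n)$ so that $\sum_Ps_j=0$. Then (4.2) still holds, and $|y_j|=O(\beta)$ on $P$. Let $m_P$ be the number of links missing inside $P$, and put
$$U=\sum_P|y_j|^2=O(\beta k).$$
For any linear $g$, the sum of $(y_i\cdot y_j)q_{ij}$ over all of $P\times P$ is at most $2|\sum_Pg_j^2y_j|\,|\sum_Py_j|$. Since $|\sum_Py_j|=U/2$, we get
$$\sum_{P\times P}A_{ij}(y_i\cdot y_j)q_{ij}\le O(kU)+O(\beta^2m_P).\tag{4.3}$$

*Step 2: the limit.* Give mass $1/k$ to the phase of each node of $Q$, and take a weak limit. Its total mass is at most $1$. Add an atom at $0$, if necessary, to obtain a probability measure $\nu$. This atom contributes nothing to the integrals in Lemma 3.2(a) and (b).

The right side of (4.3) is $o(k^2)$, because $\beta^2n/k\to0$. By (4.2), links between $Q$ and $P$ contribute $O(\beta k^2)$ to (2.5). So (2.5) gives condition (b).

For condition (a), fix $\tau$ and let $u=(-1,-\tau)$. The fixed point is spread, so some node has $u\cdot z_i\ge0$. Then $|y_i|\ge1/|u|$, so $d_i=O(k)$. Therefore
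$$k\le R_i\,u\cdot z_i+d_i=\sum_jA_{ij}\,u\cdot y_j\le\sum_{j\in Q}(1-c_j-\tau s_j)_++O(\beta k),$$
which gives (a).

By Lemma 3.2, $\nu$ has no atom at $0$. Thus $|Q|=k-h$ for an integer $h=o(k)$, possibly negative. Put $\alpha=(1-r)/2<\frac12$. Apart from $o(k)$ exceptional nodes, $Q$ splits into sets $S_+,B,S_-$ whose phases tend uniformly to $\pi/2-\gamma$, $\pi-2\gamma$, $3\pi/2-\gamma$. Their sizes are $(\alpha+o(1))k$, $(1-2\alpha+o(1))k$ and $(\alpha+o(1))k$, and their degrees are $O(k)$.

We claim that $\gamma=0$. If $\alpha=0$, this follows from (a) with $\tau$ large. If $\alpha>0$, the number of links leaving $S_-$ is at least $|S_-|(k-|S_-|)$, so it has order $k^2$. All but $o(k^2)$ of these links have cosine at most $-\sin\gamma+o(1)$. So (2.3) gives $\gamma=0$.

Now (2.3) for $S_-$ and for $B$ shows that $e(S_+,S_-)$ and $e(B,P)$ are $o(k^2)$. By the fixed point equation, each node of $S_\pm$ has at most $|B|+o(k)$ neighbours in $P$.

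Let $Q_0=\{i\in Q:|y_i|<1\}$. The exceptional nodes outside $Q_0$ meet $o(k^2)$ links in total, by (4.2). Hence
$$e(Q,P)\le2\alpha(1-2\alpha)k^2+o(k^2)+o(n)|Q_0|.$$
Counting the missing links inside $P$, between $P$ and $Q$, and between $S_+$ and $S_-$, we obtain
$$m\ge k(n-k)-(2\alpha-5\alpha^2)k^2-hn+m_P-o(n)|Q_0|-o(k^2).\tag{4.4}$$

*Step 3: bounding $h$.* Apply Lemma 3.1 to the uniform probability measure on the phases of $Q$. From now on $\gamma$, $g$ and $p$ refer to this measure, so $\gamma\to0$. Put $W=\sum_Qg_i^2p_i$, and note that $|Q_0|=O(W)$. The strict inequality $0.42\,\sigma<r\cos\gamma$ holds for the limit $\nu$. So there is a constant $\kappa>0$ such that, eventually,
$$\sum_{Q\times Q}A_{ij}(y_i\cdot y_j)q_{ij}\le2|Q|\sum_Q\lambda_i-\kappa kW .$$

For $j\in P$ let $w_j=\sum_{i\in Q}A_{ij}q_{ij}s_i$. Then
$$\sum_{i\in Q}A_{ij}(y_i\cdot y_j)q_{ij}\le|y_j||w_j|+O(k)|y_j|^2.$$
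Since $g_j^2=1-o(1)$ on $P$, we also have
$$2\sum_Pd_j\lambda_j\ge(1-o(1))nU-O(\beta^2m_P).$$
Substitute these three estimates and (4.3) in (2.5), and use $d_i\ge k$ on $Q$. The result is
$$2h\sum_Q\lambda_i+\kappa kW\le2\sum_P|y_j||w_j|-(1-o(1))nU+O(\beta^2m_P).\tag{4.5}$$

For $j\in P$ we have $q_{ij}s_i=\pm1+o(1)$ when $i\in S_\pm$, and $q_{ij}s_i=o(1)$ when $i\in B$. Also $d_i|s_i|=O(k)$ for each exceptional node. Therefore
$$|w_j|\le(\alpha+o(1))k,\qquad\sum_P|w_j|\le\big(2\alpha(1-2\alpha)+o(1)\big)k^2 .$$
Maximizing over each $|y_j|$, the right side of (4.5) is at most
$$\frac{1+o(1)}n\sum_Pw_j^2+O(\beta^2m_P)\le\big(2\alpha^2(1-2\alpha)+o(1)\big)\frac{k^3}n+O(\beta^2m_P).$$
Since $\sum_Q\lambda_i=(2(1-2\alpha)+o(1))k$, there is a constant $\kappa'>0$ with
$$hn+\kappa'nW\le\big(\tfrac12\alpha^2+o(1)\big)k^2+o(m_P).\tag{4.6}$$

Combining (4.4) and (4.6) with $m\le k(n-k)$ gives
$$m_P+nW=O(k^2).\tag{4.7}$$
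The terms $o(n)|Q_0|$ and $o(m_P)$ are thus $o(k^2)$, and
$$m\ge k(n-k)-(2\alpha-5\alpha^2)k^2-hn-o(k^2),\qquad2hn\le(\alpha^2+o(1))k^2.\tag{4.8}$$

If $k\to\infty$, choose an integer $a=\alpha k+o(k)$ with $a\ge0$ and $a^2\ge2hn$. Then $h\le\lfloor a^2/2n\rfloor$, and (4.8) gives the lower bound in (ii). Bounded $k$ is covered by the next step.

*Step 4: the exact bound.* Suppose $k^3/n\to0$. Then (4.8) and $m\le k(n-k)$ force $h=0$. As $m$ is an integer, it is enough to show that $m\ge k(n-k)-k^2/5$. This follows from (4.8) if $\alpha=0$, so let $\alpha>0$. Reflect if necessary so that $\gamma\ge0$.

By (4.7), $kW=o(1)$. Hence $Q_0$ is empty and all degrees in $Q$ are $O(k)$. The left side of (4.5) is non-negative and $\sum_Pw_j^2=O(k^3)$. So (4.5) and (4.7) give $nU=O(k^3/n)=o(1)$.

Assign every node of $Q$ to $S_+$, $B$ or $S_-$ according to the nearest of the points $\pi/2-\gamma$, $\pi-2\gamma$, $3\pi/2-\gamma$. Let $\delta_i$ be its signed offset from that point, and let $\delta_j=\theta_j$ on $P$. These three points are the only zeros of $g^2p$, and each is a double zero. Thus
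$$D:=\sum_{i=1}^nd_i\delta_i^2=O(kW+nU)=o(1).$$

The number of links leaving $S_-$ has order $k^2$, and each has cosine at most $-\sin\gamma+|\delta_i|+|\delta_j|$. By (2.3) and Cauchy–Schwarz, $k^2\gamma^2=O(D)$. We may therefore measure the offsets from the corners $0,\pi/2,\pi,3\pi/2$ instead, and still have $D=o(1)$.

We finish with a cancellation used by Lepsveridze and Zhang (2026). The fixed point equations give
$$\sum_{\text{links }ij}(\delta_j-\delta_i)\sin(\theta_j-\theta_i)=0.$$
Orient the links between consecutive corners anticlockwise. It follows that the sum of $\delta_j-\delta_i$ over these links is $O(D)$, and hence so is the sum of their cosines.

Apply (1.2) to each of the two coordinates of the corner assigned to a node, and add. Links between consecutive corners contribute $O(D)$ in total. Each link between opposite corners contributes $-4+o(1)$. So eventually there are no links between opposite corners.

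Summing the fixed point equations over $S_+$, $B$ and $S_-$ now shows that the integers $e(P,S_+)$, $e(S_+,B)$, $e(B,S_-)$ and $e(S_-,P)$ differ by $O(D)$. They are therefore equal. With $a=\min(|S_+|,|S_-|)$, their common value is at most $a|B|\le a(k-2a)$. Thus
$$m\ge k(n-k)-2a(k-2a)+a^2\ge k(n-k)-k^2/5.\qquad\square$$

*4.3 The extremal networks*

We now prove the upper bounds in Theorem 4.3. Let $k/n\to0$. Take integers $a,b\ge1$ and $h\ge0$ with $2a+b+h=k\le a+2b$.

Form cliques $S_+$ and $S_-$ of size $a$, a clique $B$ of size $b$, and a clique $P$ on the remaining nodes. Divide $P$ into sets $P_+$ and $P_-$ of size $b$, a set $H$ of size $h$, and a set $P_0$ of size $n_0=n-k-2b$. Add all links between $P_\pm$ and $S_\pm$ (with matching signs), between $S_\pm$ and $B$, and between $B$ and $H$. Every degree is at least $k$, and
$$m=(k-h)(n-k+h)-2ab-bh+a^2.\tag{4.9}$$

Place $H\cup P_0$ at phase $0$, $P_\pm$ at $\pm x$, $S_\pm$ at $\pm(\pi+x)/2$, and $B$ at $\pi$. This is a fixed point provided that
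$$(n_0+h)\sin x+b\sin2x=a\cos(x/2).$$
By the intermediate value theorem there is a solution $x=(1+o(1))a/n$. Every link has positive cosine, except those between $B$ and $H$.

For (i), let $k\ge3$ and $h=0$, and let $a$ be the integer nearest to $k/5$. Then $1\le a\le b$. The network is connected and all cosines are positive, so the fixed point is strictly stable. Equation (4.9) gives $m=k(n-k)-\lfloor k^2/5\rfloor$. For $k\le2$, use two disjoint cliques.

For (ii) we may assume $k\to\infty$, and we must also allow $h>0$. Choose a sign, and then a path $B\to S_\pm\to P_\pm\to P_0\to H$, uniformly at random. The sums of the cosines over the four classes of links that the path can use are
$$C_1=C_2=2ab\sin(x/2),\qquad C_3=2bn_0\cos x,\qquad C_4=hn_0.$$
Apply Cauchy–Schwarz with weights $C_\ell$ to the increments of $f$ along the path, and average. This shows that the negative terms of (1.2) have total size at most
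$$bh\sum_{\ell=1}^4\frac1{C_\ell}=(1+o(1))\frac{2hn}{a^2}+o(1)$$
times the sum of the positive terms. So the fixed point is strictly stable whenever $2hn/a^2$ stays below a constant less than $1$.

Let $a_0$ attain the maximum in (1.3). From $2a_0k-\frac92a_0^2\ge\lfloor k^2/5\rfloor$ we get $0.1k<a_0<0.3k$. Fix a small $\eta>0$, and take $h=\lfloor a_0^2/2n\rfloor=o(k)$ and $a=\lceil(1+\eta)a_0\rceil$. These choices are admissible and give a strictly stable fixed point. By (4.9),
$$m\le k(n-k)-F(n,k)+O(\eta k^2)+o(k^2).$$
Letting $\eta\to0$ completes the proof of Theorem 4.3. □

For $k\ge3$ these examples are connected and strictly stable. In that range Theorem 4.3 therefore also holds with "stable" replaced by "strictly stable" or by "local minimum of the energy".

**Corollary 4.1** For large $n$, the greatest number of links in a connected $n$-node network with a non-zero stable fixed point is $\binom{n-3}2+4$.

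**Proof.** The network above with $k=3$ has this many links, and misses $3n-10$. Suppose a connected example misses fewer. Since $m(n,3)=3n-10$, some node has only one neighbour. Stability forces these two nodes to share a phase. Deleting the first leaves a non-zero stable fixed point of a connected network with fewer than $2n-8$ missing links. This contradicts $m(n-1,2)=2n-6$. □

**Corollary 4.2** Suppose an $n$-node network has all degrees at least $k$ and fewer than $m(n,k)$ missing links. Then all initial states outside a set of measure zero converge to a zero fixed point.

**Proof.** Equation (1.1) is the gradient flow of an analytic function on a torus, so every trajectory converges to a fixed point (Łojasiewicz (1984)). By the centre-stable manifold theorem (Shub (1987)), the initial states that converge to fixed points with a positive Jacobian eigenvalue form a set of measure zero. Every non-zero fixed point has such an eigenvalue. □

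## 5 Conclusion

For $n\ge Ck^3$ we have found exactly how many links rule out a non-zero stable fixed point. The answer exceeds the number that forces the network to be connected by only $\lfloor k^2/5\rfloor$. When $k$ is much larger than $\sqrt n$ and $k=o(n)$, the excess is $(2/9+o(1))k^2$. The reason is that the ring of cliques is then stiff enough to give every node of $B$ many neighbours at the opposite phase.

The problem is not fully solved when $k/n$ is a fixed number in $(0,1/4)$. There Theorem 4.2 gives $kn/2<m(n,k)\le k(n-k)$, which leaves a factor of at most two. Theorem 4.3 closes this gap only as $k/n\to0$. Our compactness argument also gives no explicit value for $C$.
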